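# A short proof of the gap theorem for four-dimensional Ricci shrinkers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Wang proved that a flat cone $\mathbb R^4/\Gamma$ is not a pointed Gromov–Hausdorff limit of non-flat, noncollapsed Ricci shrinkers whose scalar curvature is bounded and satisfies a uniform Harnack inequality. We give a short proof, in which a few integrations by parts replace their elliptic estimates and their classification of singular eigenfunctions. We also recover their lower bounds for the scalar curvature and the potential.

## 1 Introduction

By a Ricci shrinker we mean a complete connected Riemannian manifold $(M^n,g)$ with a smooth potential $f$ satisfying
$$Rc+\operatorname{Hess}f=\tfrac12 g,\qquad R+|\nabla f|^2=f. \tag{1.1}$$
The second equation only fixes the additive constant in $f$. The base point $p$ is always a minimum point of $f$. We set
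$$e^{\mu}=(4\pi)^{-n/2}\int_M e^{-f}dv,\qquad d\nu=(4\pi)^{-n/2}e^{-\mu}e^{-f}dv.$$
Then $\nu$ is a probability measure, and $\mu$ equals Perelman's entropy $\mu(g,1)$ by [CN].

Shrinkers model singularities of the Ricci flow. Haslhofer and Müller [HM1, HM2] showed that in dimension four, sequences with entropy bounded below subconverge to orbifold shrinkers. Li and Wang [LW1] asked which orbifolds occur, and excluded the flat cones for the following class. Let $\mathcal M^*(A,H)$ consist of the non-Gaussian shrinkers $(M^4,p,g,f)$ such that:

1. $R$ is bounded, by a constant that may depend on $M$;
2. $R(x)\le HR(y)$ for all $x,y\in B(p,1)$;
3. $\mu\ge -A$.

**Theorem 1.1 (Gap theorem, [LW1]).** *Given $A,H>0$, there is $\epsilon=\epsilon(A,H)>0$ such that*
$$d_{PGH}\big((M,p,g),(\mathbb R^4/\Gamma,0,g_E)\big)>\epsilon$$
*whenever $(M,p,g,f)\in\mathcal M^*(A,H)$ and $\Gamma\subset O(4)$ is a finite group acting freely on $S^3$.*

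**Theorem 1.2 (Lower bounds, [LW1]).** *There are positive constants $C_a,C_b,C_c$, depending only on $A$ and $H$, such that every member of $\mathcal M^*(A,H)$ satisfies:*

*(a) $f(p)\ge C_a$; (b) $R\ge C_b$ on $B(p,1)$; (c) $Rf\ge C_c$ on $M$.*

Later work gives gap theorems without the Harnack condition in special cases. These are compact shrinkers [LLW], the trivial group $\Gamma$ [LW2], shrinkers with small Ricci curvature on $B(p,1)$ [CZh], and Kähler shrinkers [Z]. None of these covers Theorem 1.1, and the only earlier proof of it that we know is the original one.

That proof controls $|Rc|^2/R$ by a weighted $L^2$ curvature bound, Moser iteration and a dyadic decay argument. It then uses elliptic estimates to pass a multiple of $R$ to a limit on the punctured cone, and identifies the limit by a Bôcher-type theorem. We replace all of these steps by one inequality on a single shrinker.

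**Theorem 1.3.** *Let $(M^4,g,f)$ be a non-Gaussian shrinker and let $0<\delta<1$. If $|Rm|\le\frac14$ on $\{f\ge\delta\}$, then*
$$\int_M R\,d\nu\le\Big(\sqrt\delta+\frac{8}{\log^2\delta}\Big)\Big(\sup_{\{f\le 1/5\}}R+50\int_M R\,d\nu\Big). \tag{1.2}$$

Here the supremum over the empty set is $0$. Near a flat cone, $\delta$ can be taken arbitrarily small, while the Harnack condition bounds the supremum by a fixed multiple of $\int R\,d\nu$. This contradicts (1.2) and proves Theorem 1.1.

The idea behind (1.2) is to follow the measure $|Rc|^2d\nu$. The equation for $Rc$ forces it to concentrate where $f$ is small. The exact identity
$$\int_M\frac{|Rc|^2}{f}\,d\nu=\int_M\frac{R^2}{f^3}\,d\nu$$
shows that such concentration requires $R$ to be much larger than its mean somewhere in that region.

Several ingredients are borrowed. Like [LW1], we use orbifold compactness, Perelman's pseudolocality theorem, and the curvature bound of Munteanu and J. Wang. The use of pseudolocality along the flow of $\nabla f$ is the idea of [LW1, Lemma 4.2], and we reprove what we need. Weighted integration of the equations for $R$ and $Rc$ appears in [MS, MW1], and the logarithmic cutoff is classical. Negative powers of $f$ are used as barriers in [CLY, LW1]; here $f^{-1}$ serves as a test function. We have not found Theorem 1.3, or this use of the identity above, in the literature.

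Section 2 states the background results, and Section 3 proves Theorem 1.3. Section 4 verifies its hypothesis near a flat cone. Section 5 proves Theorems 1.1 and 1.2, and Section 6 contains two remarks.

## 2 Preliminaries

Until Section 6 the dimension is four. We use full tensor norms, so Cauchy–Schwarz gives $|R|\le4|Rm|$ and $|R_{ikjl}R_{kl}R_{ij}|\le|Rm||Rc|^2$.

Every shrinker has $R\ge0$ [Ch], and $R>0$ unless it is Gaussian [PRS]. A non-Gaussian shrinker therefore satisfies
$$0<R\le f,\qquad |\nabla f|^2\le f,\qquad \min f=R(p)>0.$$
With $\Delta_f=\Delta-\nabla_{\nabla f}$, the standard soliton identities are
$$\nabla R=2Rc(\nabla f),\qquad \Delta_fR=R-2|Rc|^2,\qquad \Delta_fR_{ij}=R_{ij}-2R_{ikjl}R_{kl}. \tag{2.1}$$
By (1.1), $\Delta_f\,h(f)=(2-f)h'(f)+(f-R)h''(f)$ for every smooth function $h$. In particular,
$$\Delta_f\log f=f^{-1}-1+Rf^{-2},\qquad \Delta_ff^{-1}=f^{-1}-2Rf^{-3}. \tag{2.2}$$

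**Lemma 2.1 ([CZ], [HM1, Lemmas 2.1 and 2.2]).** *Let $d=d(p,\cdot)$. There is a universal constant $C$ such that*
$$\tfrac14(d-20)_+^2\le f\le\tfrac14(d+\sqrt8)^2,\qquad \operatorname{Vol}B(p,r)\le Cr^4.$$

Thus $f$ is proper, the flow of $\nabla f$ is complete, and $\int e^{-f}dv$ has a universal upper bound. A cutoff also gives the weighted divergence theorem: if a vector field $X$ and the function $\operatorname{div}_fX=\operatorname{div}X-\langle X,\nabla f\rangle$ grow at most polynomially, then $\int\operatorname{div}_fX\,d\nu=0$.

**Theorem 2.2 (Compactness, [HM1, HM2]; see also [LLW, Theorem 1.1]).** *Every sequence of four-dimensional shrinkers $(M_i,p_i,g_i,f_i)$ with $\mu\ge-A$ has a subsequence converging in the pointed Gromov–Hausdorff sense to a complete orbifold shrinker $(M_\infty,p_\infty,g_\infty,f_\infty)$ with isolated singularities. The $f_i$ converge uniformly on bounded sets, and $(g_i,f_i)$ converges smoothly on compact subsets of the regular part.*

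In particular, the tangent cone of $M_\infty$ at any point is $\mathbb R^4/\Gamma$, for a finite group $\Gamma$ acting freely on $S^3$.

**Theorem 2.3 (Pseudolocality, [P, §10.3], in the form of [Lu]).** *There is a universal $\epsilon_0>0$ with the following property. Let $g(t)$, $0\le t\le T\le(\epsilon_0r)^2$, be a complete four-dimensional Ricci flow with bounded curvature. Suppose that at time $0$ we have $|Rm|\le r^{-2}$ on $B(q,r)$ and $\operatorname{Vol}B(q,r)\ge r^4$. Then $|Rm|(q,t)\le(\epsilon_0r)^{-2}$ for all $t\in[0,T]$.*

**Theorem 2.4 ([MW2]).** *A four-dimensional shrinker with bounded scalar curvature has bounded curvature.*

## 3 Two integral estimates

In this section $(M,g,f)$ and $\delta$ are as in Theorem 1.3, and all integrals are taken against $d\nu$. The curvature is bounded, because $\{f\le\delta\}$ is compact.

**Lemma 3.1.** *We have $\int R=2\int|Rc|^2$, and*
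$$2\int\frac{|Rc|^2}{f}\le\sup_{\{f\le1/5\}}R+50\int R. \tag{3.1}$$

*Proof.* Consider the vector fields
$$\nabla R,\qquad \nabla\log f,\qquad \nabla f^{-1},\qquad f^{-1}\nabla R-R\nabla f^{-1}.$$
By (2.1) and (2.2), they grow at most linearly and have bounded weighted divergence. The divergence theorem gives, in the same order,
$$\int R=2\int|Rc|^2,\qquad \int\frac1f\le1,\qquad 2\int\frac R{f^3}=\int\frac1f,\qquad \int\frac{|Rc|^2}f=\int\frac{R^2}{f^3}.$$
Split the last integral at $f=\frac15$. By the two middle relations, the part $\{f\le\frac15\}$ contributes at most $\frac12\sup_{\{f\le1/5\}}R$. On the rest of $M$ we have $R^2f^{-3}\le Rf^{-2}\le25R$. This proves (3.1). ∎

**Lemma 3.2.** *With $\log_+=\max\{\log,0\}$, we have*
$$\int|Rc|^2\,\log_+^2\frac f\delta\le2\int\frac{|Rc|^2}f. \tag{3.2}$$

*Proof.* For $T>\delta$ put $\phi=\min\{\log_+(f/\delta),\log_+(T/f)\}$. This is a Lipschitz function with compact support in $\{f\ge\delta\}$, and $|\nabla\phi|^2\le|\nabla f|^2/f^2\le1/f$ almost everywhere. On its support, (2.1) gives
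$$\langle\Delta_fRc,Rc\rangle\ge(1-2|Rm|)|Rc|^2\ge\tfrac12|Rc|^2.$$
Integrating by parts,
$$\frac12\int\phi^2|Rc|^2\le\int\phi^2\langle\Delta_fRc,Rc\rangle=\int|\nabla\phi|^2|Rc|^2-\int|\nabla(\phi Rc)|^2\le\int\frac{|Rc|^2}f.$$
Let $T\to\infty$ and use monotone convergence. ∎

*Proof of Theorem 1.3.* Considering the cases $f\le\sqrt\delta$ and $f>\sqrt\delta$ separately, we see that
$$1\le\frac{\sqrt\delta}f+\frac4{\log^2\delta}\,\log_+^2\frac f\delta.$$
Multiply by $2|Rc|^2$, integrate, and use (3.2):
$$\int R=2\int|Rc|^2\le\Big(\sqrt\delta+\frac8{\log^2\delta}\Big)\cdot2\int\frac{|Rc|^2}f.$$
Now apply (3.1). ∎

## 4 Ricci shrinkers close to a flat cone

Fix $r_0=2/\epsilon_0$, with $\epsilon_0$ as in Theorem 2.3.

**Lemma 4.1.** *Let $(M^4,g,f)$ be a shrinker with bounded scalar curvature, and let $D\ge2$ satisfy $D>\min f$. Suppose that for every $q\in\Sigma=\{f=D\}$ we have $|Rm|\le r_0^{-2}$ on $B(q,r_0)$ and $\operatorname{Vol}B(q,r_0)\ge r_0^4$. Then $|Rm|\le\frac14$ on $\{f\ge D\}$.*

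*Proof.* Let $\Phi_s$ be the flow of $\nabla f$. The metrics $g(t)=(1-t)\Phi_s^*g$, where $s=-\log(1-t)$, form a Ricci flow for $0\le t<1$. By Theorem 2.4 it has bounded curvature on compact time intervals. Theorem 2.3 therefore gives
$$|Rm_g|(\Phi_s(q))=(1-t)\,|Rm_{g(t)}|(q)\le\tfrac14\qquad(q\in\Sigma,\ s\ge0).$$

It remains to show that $E=\bigcup_{s\ge0}\Phi_s(\Sigma)$ contains $\{f\ge D\}$. On $E$ we have $R\le1$ and $f\ge2$, so
$$\frac d{ds}f(\Phi_s(q))=(f-R)(\Phi_s(q))\ge1.$$
Hence $\Sigma$ contains no critical point of $f$, and, since $\Sigma$ is compact, $E$ is closed. The closed set $\{f\le D\}\cup E$ thus equals the nonempty open set $\bigcup_{s\ge0}\Phi_s(\{f<D\})$. By connectedness it is all of $M$. ∎

**Proposition 4.2.** *Suppose that shrinkers $(M_i,p_i,g_i,f_i)$, each with bounded scalar curvature, converge as in Theorem 2.2 to a flat cone $(\mathbb R^4/\Gamma,0,g_E)$. Then:*

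*(a) there is $c>0$ such that $\nu_i(B(p_i,1))\ge c$ and $\{f_i\le\frac15\}\subset B(p_i,1)$ for all large $i$;*

*(b) for each $\delta\in(0,1)$, we have $|Rm_{g_i}|\le\frac14$ on $\{f_i\ge\delta\}$ for all large $i$.*

*Proof.* The lift of $f_\infty$ to $\mathbb R^4\setminus\{0\}$ satisfies $\operatorname{Hess}f_\infty=\frac12g_E$ and $|\nabla f_\infty|^2=f_\infty$, so it equals $\frac14|x-a|^2$ for some $a$. Its minimum is at the vertex, so $a=0$. Therefore $f_i-\frac14d(p_i,\cdot)^2\to0$ uniformly on balls of fixed radius about $p_i$. By Lemma 2.1, each sublevel set $\{f_i\le D\}$ lies in such a ball.

This gives the inclusion in (a). It also gives $f_i\le1$ on $B(p_i,1)$ for large $i$. The volume of this ball is bounded below by smooth convergence on an annulus, and $\int e^{-f_i}dv$ is bounded above. This proves (a).

For (b), choose $D\ge2$ so large that the balls of radius $2r_0$ centered on $\{\frac14|x|^2=D\}$ in the cone are Euclidean. The convergence is smooth on compact annuli. So for large $i$ we have $|Rm_{g_i}|\le\frac14$ on $\{\delta\le f_i\le D\}$, and the hypotheses of Lemma 4.1 hold. That lemma gives the bound on $\{f_i\ge D\}$. ∎

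## 5 Proof of the main theorems

*Proof of Theorem 1.1.* Suppose that the theorem fails. Then there are shrinkers $(M_i,p_i,g_i,f_i)\in\mathcal M^*(A,H)$ whose distances to flat cones $(\mathbb R^4/\Gamma_i,0,g_E)$ tend to $0$. Pass to an orbifold limit $(M_\infty,p_\infty)$ by Theorem 2.2. As a limit of cones, this pointed space is isometric to all its rescalings. It therefore equals its tangent cone at $p_\infty$, which is a flat cone $\mathbb R^4/\Gamma$.

By Proposition 4.2(a) and the Harnack condition, for large $i$,
$$\sup_{\{f_i\le1/5\}}R_i\le H\inf_{B(p_i,1)}R_i\le\frac Hc\int R_i\,d\nu_i.$$
Fix $\delta\in(0,1)$. By Proposition 4.2(b), Theorem 1.3 applies to $M_i$ for large $i$. Dividing (1.2) by $\int R_i\,d\nu_i>0$ gives
$$1\le\Big(\sqrt\delta+\frac8{\log^2\delta}\Big)\Big(\frac Hc+50\Big).$$
Since $c$ is independent of $\delta$, this is false for small $\delta$. ∎

*Proof of Theorem 1.2.* (a) As in [LW1], we show that failure of the bound produces a flat cone. Suppose that $f_i(p_i)=R_i(p_i)\to0$, and pass to an orbifold limit. By the Harnack condition, $R_\infty=0$ on the regular part of $B(p_\infty,1)$.

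The regular part of $M_\infty$ is connected, and on it $R_\infty\ge0$ and $\Delta_fR_\infty=R_\infty-2|Rc_\infty|^2$. The strong maximum principle gives $R_\infty\equiv0$, hence $Rc_\infty\equiv0$ and $\operatorname{Hess}f_\infty=\frac12g_\infty$. The flow of $\nabla f_\infty$ then fixes $p_\infty$ and satisfies $\Phi_s^*g_\infty=e^sg_\infty$. So $M_\infty$ equals its tangent cone at $p_\infty$, contradicting Theorem 1.1.

(b) On $B(p,1)$ we have $R\ge R(p)/H=f(p)/H\ge C_a/H$.

(c) We adapt the barrier of [CLY]. Put $b=f^{-1}+f^{-2}$ and $C_c=C_a^3/(3+3C_a)$. Since $f\ge C_a$, we have $C_cb\le f/3$. The formula for $\Delta_fh(f)$ gives
$$\Delta_fb-b=f^{-4}\big(f(f-2R)+2(f-3R)\big).$$
Suppose that $u=R-C_cb$ is negative somewhere. Since $R\ge0$ and $b\to0$ at infinity, $u$ attains a negative minimum. At that point $R<f/3$, so $\Delta_fb\ge b$ and
$$0\le\Delta_fu\le R-C_cb=u<0,$$
which is impossible. Hence $Rf\ge C_cbf\ge C_c$. ∎

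## 6 Further remarks

**Higher dimensions.** Theorem 1.3 holds in every dimension $n\ge4$, with $50$ replaced by $25n/2$. Put
$$w=f^{-1}-\Delta_ff^{-1}=\big(\tfrac n2-2\big)f^{-2}+2Rf^{-3},$$
so that $0\le w\le\frac n2f^{-2}$. The four vector fields of Lemma 3.1 now give
$$\int R=2\int|Rc|^2,\qquad \int w=\int\frac1f\le\frac2{n-2}\le1,\qquad 2\int\frac{|Rc|^2}f=\int Rw.$$
The rest of Section 3 is unchanged.

**The Harnack condition.** The proof of Theorem 1.1 uses this condition only to bound $\sup_{B(p,1)}R$ by a fixed multiple of $\int R\,d\nu$, so such a bound may be assumed instead. Our argument does not decide whether the condition can be dropped altogether, as conjectured in [LW1].
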